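\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\oc}{\mathbin{\overline{\circ}}}

\begin{document}

\title{\bf A linear barrier for the approximation method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Razborov proved in 1989 that the approximation method cannot give lower bounds above $O(n^2)$ for general circuits with $n$ inputs. We improve this to the optimal $O(n)$ for every approximation model over $\{\neg,\wedge,\vee\}$. Such models therefore cannot meet the hypothesis of any hardness magnification theorem with a superlinear threshold, localizable or not. This settles a question of Pich.

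The bound follows from a stability theorem. If a family of events in a finite probability space is closed under the Boolean operations up to probability $\epsilon$, then it is within Hausdorff distance $O(\epsilon)$ of a Boolean algebra, with an absolute constant.

We also show that negation is essential. For models in which only variables can be negated, Razborov's quadratic bound is tight up to a factor $O(\log n)$.
\end{abstract}

\section{Introduction}

\noindent{\bf Approximation method.} The classical lower bounds for monotone circuits \cite{R85} and for constant-depth circuits with modular gates \cite{R87,Sm} follow a common plan. One chooses a set $\M$ of Boolean functions, called a model, with operations on $\M$ that imitate the gates. Each use of an operation is wrong on some set of inputs, its error set. If many error sets are needed to cover the disagreement between $f$ and any member of $\M$, then $f$ needs many gates. The least number of error sets that suffices is the distance $\rho(f,\M)$.
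\bigskip

\noindent{\bf The quadratic barrier.} For general circuits, Razborov \cite{R89} proved that $\rho(f,\M)=O(n_0n)$ in every model, where $f$ has $n$ variables of which $n_0$ are essential. He also showed that the method becomes complete once sufficiently many inessential variables are added. That form is now called the fusion method \cite{Ka,Wi}. To our knowledge, the bound $O(n_0n)$ has been neither improved nor shown to be tight. It leaves room for a lower bound of $n^{1.99}$.
\bigskip

\noindent{\bf Hardness magnification and locality.} Hardness magnification \cite{OS} makes this room important. A circuit lower bound of $n^{1+\epsilon}$ for suitable versions of the minimum circuit size problem, or for a sufficiently sparse language in {\sf NP}, would imply major separations \cite{OPS,MMW,CJW}. Many techniques cannot supply such a bound because they \emph{localize}: they also apply to circuits with arbitrary oracle gates of small fan-in, and the problems in question are easy for those circuits \cite{CHOPRS}.

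Pich \cite{Pi} studied whether the approximation method localizes. For general circuits he showed that it does if there are few oracles, or if the model satisfies a projectivity condition. He asked whether superlinear lower bounds obtained by the method localize with a linear number of oracles and no condition on the model \cite[\S1.3 and Problem 1]{Pi}.
\bigskip

We address the question behind this one. Can the approximation method prove a superlinear lower bound at all?

\subsection{Our contribution}

There are two standard versions of the distance: the symmetric version $\rho$ used in \cite{Pi}, and Razborov's version $\rho^{\pm}\ge\rho$, which keeps track of the direction of each error. Both are defined in \S\ref{s:prelim}.

\subsubsection{Limitations: A linear barrier}

\begin{theorem}[Linear barrier]\label{t:linear}
There is an absolute constant $C$ such that for every legitimate model $\M$ of circuits over $\{\neg,\wedge_2,\vee_2\}$ with $n$ inputs, and every Boolean function $f$ of these inputs,
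\[\rho(f,\M)\le Cn.\]
If $\overline{\neg}=\neg$, then also $\rho^{\pm}(f,\M)\le Cn$.
\end{theorem}

The bound is optimal up to the constant, cf.\ Proposition \ref{p:parity}. The models considered in \cite{Pi} for general circuits, in both Razborov's barrier and the localization theorem, are those with $\overline{\neg}=\neg$. For these models Theorem \ref{t:linear} has three consequences.
\begin{itemize}
\item[1.] The method cannot establish the hypothesis of a magnification theorem that requires $\omega(n)$ gates. It does not matter how the magnification theorem is proved.
\item[2.] Problem 1 of \cite{Pi} asks whether an $s$-size circuit for $f$ with $k$ oracles of arity $m$ implies $\rho(f,\M)\le s+O(km^2)$. The answer is yes whenever $km^2\ge n$. This includes a linear number of oracles and the parameters $k=n^{1.88}$, $m=poly(\log n)$ singled out in \cite{Pi}.
\item[3.] Proving a lower bound $s$ by adding inessential variables takes $\Omega(s)$ variables in total. Razborov's bound gives $\Omega(s/n_0)$.
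\end{itemize}

\subsubsection{Structure: Stability of Boolean algebras}

Let $(\Omega,\nu)$ be a finite probability space. For maps $X,Y$ on $\Omega$ put $d(X,Y):=\nu(X\ne Y)$. Call $\M\subseteq\{0,1\}^\Omega$ \emph{$\epsilon$-closed} if $0,1\in\M$ and, for all $g,h\in\M$, each of $\neg g$, $g\wedge h$, $g\vee h$ is within distance $\epsilon$ of a member of $\M$. A \emph{Boolean algebra} is a subset of $\{0,1\}^\Omega$ that contains $0,1$ and is exactly closed under these operations.

\begin{theorem}[Stability]\label{t:stab}
There is an absolute constant $C_0$ with the following property. For every finite probability space and every $\epsilon$-closed family $\M$ on it, there is a Boolean algebra $\A$ such that every member of $\M$ is within $C_0\epsilon$ of a member of $\A$, and every member of $\A$ is within $C_0\epsilon$ of a member of $\M$.
\end{theorem}

A finite Boolean algebra consists of all functions of some map $U$ on $\Omega$. So a model whose error sets all have small measure may forget information about the input, but it approximates \emph{every} function of the information it keeps, however complex that function is.

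\subsubsection{Strength: Negations at the bottom}

Razborov's argument negates only variables. His bound $\rho^{\pm}=O(n_0n)$ therefore holds also for models that contain the literals and have only the two operations $\overline{\wedge},\overline{\vee}$. We call them \emph{De Morgan models}. For this larger class the quadratic bound is nearly the truth.

\begin{theorem}[Near-optimality of the quadratic barrier]\label{t:quad}
For every sufficiently large $n$ there are a Boolean function $f$ and a De Morgan model $\M$, both with $n$ inputs, such that
\[\rho^{\pm}(f,\M)\ge \frac{n^2}{1000\log n}.\]
\end{theorem}

The function and the model are not explicit. Together, Theorems \ref{t:linear} and \ref{t:quad} show that the largest lower bound the method can certify is $\Theta(n)$ for models closed under negation, and $n^{2-o(1)}$ for De Morgan models.

\subsubsection{Proof methods}

Razborov builds approximators for all functions of $x_1,\dots,x_j$, for $j=1,\dots,n$ in turn. Each of the $n$ stages costs $O(n)$ error sets. Theorem \ref{t:stab} lets us pay only once. We spend $O(n)$ error sets on an error-correcting encoding of the input, so that the model cannot forget it. Stability and the minimax theorem then account for all remaining computation with $O(n)$ further error sets.

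To prove Theorem \ref{t:stab}, we call a map on $\Omega$ a \emph{register} if all its Boolean functions are $O(\epsilon)$-close to $\M$. Testing and correcting the long code shows that registers can exchange a constant number of bits at cost $O(\epsilon)$. The main step is to merge two registers at cost $O(\epsilon)$, however many bits they hold. Copying one into the other bit by bit would accumulate errors. Instead we define a randomized step that checks several partial copies and extends, shortens or restarts one of them. Brouwer's theorem gives a distribution on partial copies that this step preserves. The step is designed so that such a distribution must be concentrated on finished copies. Errors are thus charged to a single step. Finally, a zero-sum game between registers produces one register that approximately determines all the others.

For Theorem \ref{t:quad} we approximate functions from below by circuits, at $\Theta(n/\log n)$ scales of circuit size, and let each input use a random scale. A list of $t$ gates then imposes only $O(t\log n/n)$ binary conditions on a typical input.

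\subsection{Related work}

The use of a table of all functions with random self-correction, and the two-case covering argument in \S\ref{s:lim}, are due to Razborov \cite{R89}. The closure computation in \S\ref{s:quad} comes from his completeness proof. See \cite{CO} for its exact connection with cyclic circuits. The choice of a scale by pigeonhole is familiar from regularity lemmas. The long code and its testing originate in \cite{BLR,BGS}.

Lemma \ref{l:clock} adapts the idea of Hirsch, Papadimitriou and Vavasis \cite{HPV} of embedding a path in a Brouwer function, moving forward on the path and backward near it. Rubinstein \cite{Ru} combined this idea with error-correcting codes. OpenAI's recent preprint on the PCP-for-PPAD conjecture \cite{OA} constructs cyclic circuits that compute on encoded inputs despite a constant fraction of failed gates. It is close in spirit to our Lemma \ref{l:merge}. We do not use its results: we have no size constraint, which allows a short direct argument. Acyclic circuits with adversarial faults in each layer are studied in \cite{GS,ABGNV}.

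The closest analogue of Theorem \ref{t:stab} that we know is Kitaev's theorem \cite{Ki} that finite-dimensional approximate $C^*$-algebras are close to exact ones, with a dimension-free bound. It too uses a fixed-point theorem. Its errors are measured in operator norm, whereas ours may be arbitrary on a set of small measure.

\subsection{Open problems}

\noindent{\bf The logarithmic gap.} Is the maximum of $\rho^{\pm}$ over De Morgan models $\Theta(n^2)$, $\Theta(n^2/\log n)$, or in between?
\medskip

\noindent{\bf Small linear thresholds.} Our constant $C$ is large. Theorem \ref{t:linear} says nothing about magnification from lower bounds such as $2.01n$, cf.\ \cite{CLY}. What is the best constant?
\medskip

\noindent{\bf Infinite spaces.} Both the fixed-point and the minimax step use that $\Omega$ is finite. Does Theorem \ref{t:stab} hold in every probability space?

\section{Preliminaries}\label{s:prelim}

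We write $[n]=\{1,\dots,n\}$, and $\F_n$ for the set of Boolean functions of $x_1,\dots,x_n$. A Boolean function is identified with its set of ones. Circuits are over $\{\neg,\wedge_2,\vee_2\}$ and may use the constants $0,1$. The size $|D|$ of a circuit $D$ counts its connectives. Logarithms are binary. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

\subsection{Approximation models}

\begin{definition}[Models]
A \emph{legitimate model} is a set $\{0,1,x_1,\dots,x_n\}\subseteq\M\subseteq\F_n$ with a unary operation $\overline{\neg}$ and commutative binary operations $\overline{\wedge},\overline{\vee}$ on $\M$. A \emph{De Morgan model} also contains $\neg x_1,\dots,\neg x_n$, but has only the two binary operations.
\end{definition}

\begin{definition}[Error sets and distances]
A \emph{tuple} of $\M$ is an operation together with arguments from $\M$. The tuple $(\circ,g,h)$ has the error sets
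\[\delta^+:=(g\circ h)\setminus(g\oc h),\qquad \delta^-:=(g\oc h)\setminus(g\circ h),\qquad \delta:=\delta^+\cup\delta^-,\]
and similarly for $(\neg,g)$. The distance $\rho(f,\M)$ is the least $t$ for which there are $g\in\M$ and $t$ tuples with $f\oplus g\subseteq\bigcup_i\delta_i$. The distance $\rho^{\pm}(f,\M)$ is defined in the same way with the requirements $f\setminus g\subseteq\bigcup_i\delta^+_i$ and $g\setminus f\subseteq\bigcup_i\delta^-_i$.
\end{definition}

Let $D$ be a circuit whose inputs are members of $\M$, and let $\overline{D}\in\M$ be obtained by evaluating it with the operations of $\M$. Each gate gives a tuple. Induction on the gates shows the following.
\begin{itemize}
\item[(E1)] $D$ and $\overline{D}$ agree outside the error sets of these tuples.
\item[(E2)] If $D$ has no negation gates, then $D\setminus\overline{D}$ is covered by their sets $\delta^+$, and $\overline{D}\setminus D$ by their sets $\delta^-$.
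\end{itemize}

\subsection{Tools}

Besides Brouwer's fixed-point theorem and the minimax theorem for finite games, we use three published facts.
\begin{itemize}
\item[(T1)] There is $\kappa>0$ such that for every $n$ some map $E:\{0,1\}^n\to\{0,1\}^N$, $N=O(n)$, has a circuit of size $O(n)$, and any two distinct inputs have images differing in at least $\kappa N$ positions \cite{Sp}.
\item[(T2)] The majority of $k$ bits has a circuit of size $O(k)$ \cite[\S3.4]{We}.
\item[(T3)] For a finite set $\Sigma$, a \emph{table} assigns a bit to every $\phi:\Sigma\to\{0,1\}$. The \emph{dictator} of $\sigma\in\Sigma$ is the table $\phi\mapsto\phi(\sigma)$. There are an absolute constant $c_0\in(0,1)$ and a nonadaptive test that reads six entries of a table, each at a uniformly distributed address. It always accepts dictators. It rejects a table at relative Hamming distance $\alpha$ from the nearest dictator with probability at least $c_0\alpha$ \cite[Theorem 7.7]{OD}.
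\end{itemize}

\section{Limitations}\label{s:lim}

We derive Theorem \ref{t:linear} from Theorem \ref{t:stab}, which is proved in \S\ref{s:stab}.

\begin{proof}[Proof of Theorem \ref{t:linear}]
Take the code $E$ from (T1), and let $\Omega_0$ be the set of inputs outside the $O(n)$ error sets of its circuit. By (E1), each output bit $E_i$ agrees on $\Omega_0$ with a member of $\M$. We may assume that $\Omega_0$ is nonempty.

The next lemma replaces Razborov's key estimate, in which the factor is $12(n_0+1)$ \cite[Lemma 1]{Pi}.

\begin{lemma}\label{l:distr}
There are an absolute constant $K_0$, a random $\bm h\in\M$ and a random error set $\bm\delta$ such that for every $x\in\Omega_0$,
\[\Pr[\bm h(x)\ne f(x)]\le K_0\Pr[x\in\bm\delta].\]
\end{lemma}

Assuming the lemma, we split $\Omega_0$ into two parts.
\smallskip

\noindent{\bf Case I (rarely covered inputs).} If $\Pr[x\in\bm\delta]<1/(3K_0)$, then $\bm h$ errs on $x$ with probability below $1/3$. By Hoeffding's inequality, the majority of $18n+1$ independent copies of $\bm h$ errs on $x$ with probability below $e^{-n}$. So we can fix copies whose majority equals $f$ on all such $x$. Let $g\in\M$ be the approximator of the circuit from (T2) applied to them. Its $O(n)$ error sets cover all inputs of this case on which $g\ne f$.
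\smallskip

\noindent{\bf Case II (often covered inputs).} Any other $x\in\Omega_0$ avoids $\lceil 3K_0n\rceil$ independent copies of $\bm\delta$ with probability at most $e^{-n}$. So some choice of the copies covers all these inputs.
\smallskip

Together with the error sets of the encoder, this gives $\rho(f,\M)=O(n)$.
\medskip

We now prove Lemma \ref{l:distr}. Let $\nu$ be any distribution on $\Omega_0$, and let $\epsilon$ be the largest $\nu$-measure of an error set. The restrictions of the members of $\M$ to $\Omega_0$ form an $\epsilon$-closed family. Let $\A$ be the algebra given by Theorem \ref{t:stab}, and choose $a_i\in\A$ with $d(a_i,E_i)\le C_0\epsilon$ for $i\in[N]$.

By Markov's inequality, the word $(a_1(x),\dots,a_N(x))$ differs from $E(x)$ in fewer than $\kappa N/2$ positions, except on a set of measure $2C_0\epsilon/\kappa$. Decoding this word to a nearest codeword and applying $f$ gives a Boolean function of $a_1,\dots,a_N$. That function lies in $\A$, so it is within $C_0\epsilon$ of some $h\in\M$. With $K_0:=C_0(1+2/\kappa)$, we have found $h$ and an error set $\delta$ such that $\nu(h\ne f)\le K_0\nu(\delta)$.

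Since $\nu$ was arbitrary, the lemma follows from the minimax theorem for the game in which one player picks $x\in\Omega_0$, the other picks $(h,\delta)$, and the payoff is $1[h(x)\ne f(x)]-K_0\cdot 1[x\in\delta]$.
\medskip

It remains to bound $\rho^{\pm}$ when $\overline{\neg}=\neg$. We show $\rho^{\pm}\le6\rho$. Let $g$ and tuples $(\circ_i,a_i,b_i)$, $i\in[t]$, witness $\rho(f,\M)=t$. Negation tuples have empty error sets and are not needed. Put
\[G:=\Big(g\cup\bigcup_i\delta_i^-\Big)\setminus\bigcup_i\delta_i^+.\]
As $f=g$ outside the error sets, $f\setminus G\subseteq\bigcup_i\delta_i^+$ and $G\setminus f\subseteq\bigcup_i\delta_i^-$.

Write $c_i:=a_i\mathbin{\overline{\circ_i}}b_i$. Then $\delta_i^-=c_i\wedge\neg(a_i\circ_ib_i)$ and $\neg\delta_i^+=c_i\vee\neg(a_i\circ_ib_i)$. By De Morgan's laws, $G$ has a negation-free circuit of size $5t$ with inputs $g,c_i,\neg a_i,\neg b_i$, all of which lie in $\M$. By (E2), the approximator $\overline{G}$, the $5t$ tuples of this circuit and the original $t$ tuples witness $\rho^{\pm}(f,\M)\le6t$.
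\end{proof}

\begin{proposition}\label{p:parity}
There is a legitimate model with $\overline{\neg}=\neg$ whose distance $\rho$ from the parity of $n$ bits is at least $(n-1)/2$.
\end{proposition}

\begin{proof}
Let $B$ consist of $0^n$ and the $n$ unit vectors. Let $\M$ consist of the literals and all functions that are constant on $B$. Define $g\oc h$ to be $g\circ h$ outside $B$ and $(g\circ h)(0^n)$ on $B$. A member of $\M$ differs from its value at $0^n$ on at most one point of $B$. So each error set has at most two points, and none contains $0^n$. The function $g$ in the definition of $\rho$ must then vanish at $0^n$, and it disagrees with parity on at least $n-1$ unit vectors.
\end{proof}

\section{Stability}\label{s:stab}

In this section we prove Theorem \ref{t:stab}. Fix an $\epsilon$-closed family $\M$ on $(\Omega,\nu)$. We may assume that every point has positive measure.

\subsection{Registers}

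For Boolean $g$ on $\Omega$ let $d(g,\M):=\min_{h\in\M}d(g,h)$. For every $F:\{0,1\}^k\to\{0,1\}$,
\begin{equation}\label{e:const}
d(F(g_1,\dots,g_k),\M)\le\sum_{i=1}^k d(g_i,\M)+O_k(\epsilon).
\end{equation}
To see this, replace each $g_i$ by a nearest member of $\M$, and evaluate a circuit for $F$, rounding the output of each gate to $\M$.

For a map $Y:\Omega\to\Sigma$ into a finite set, define
\[e(Y):=\max_{\phi:\Sigma\to\{0,1\}}d(\phi(Y),\M).\]

\begin{lemma}[Repair]\label{l:repair}
There is an absolute constant $K\ge1$ such that for every $Y:\Omega\to\Sigma$ there is $Y':\Omega\to\Sigma$ with $e(Y')\le K\epsilon$ and $d(Y,Y')\le Ke(Y)$.
\end{lemma}

\begin{proof}
It suffices to find, for an absolute constant $c\ge1$, a map $Y'$ with
\begin{equation}\label{e:step}
e(Y')\le e(Y)/2+c\epsilon\qquad\text{and}\qquad d(Y,Y')\le c\,e(Y).
\end{equation}
Indeed, while $e(Y)>4c\epsilon$, this step multiplies $e(Y)$ by at most $3/4$. There are finitely many maps, so repeating it terminates, and the total movement is at most $4c$ times the initial value of $e$. We can then take $K=4c$.

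Write $e=e(Y)$. For each $\phi$ choose $h_\phi\in\M$ within $e$ of $\phi(Y)$. A point $\omega$ defines the table $T_\omega:\phi\mapsto h_\phi(\omega)$. Let $\gamma(\omega)$ be its relative distance from the dictator of $Y(\omega)$, so that $\E\gamma\le e$. Let $Z(\omega)$ be a symbol whose dictator is nearest to $T_\omega$, at distance $\alpha(\omega)\le\gamma(\omega)$. Distinct dictators are at distance $1/2$, so $Z(\omega)\ne Y(\omega)$ implies $\gamma(\omega)\ge1/4$. Hence $d(Y,Z)\le4e$.

Run $r:=\lceil72/c_0\rceil$ independent copies of the test (T3), using the same addresses for all $\omega$. Let $S$ be the set of $\omega$ that pass every copy. A point $\omega$ fails with probability at most $6r\alpha(\omega)$ and passes with probability at most $(1-c_0\alpha(\omega))^r$. Also $\alpha^2(1-c_0\alpha)^r\le\alpha/(c_0r)$. By Markov's inequality we can fix the addresses so that
\[\nu(\Omega\setminus S)\le18re\qquad\text{and}\qquad\E[1_S\,\alpha^2]\le\frac{3e}{c_0r}\le\frac{e}{24}.\]
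Fix $\sigma_0\in\Sigma$, and let $Y'$ equal $Z$ on $S$ and $\sigma_0$ elsewhere. Then $d(Y,Y')\le(4+18r)e$.

Now fix $\phi$. For a uniformly random $\chi:\Sigma\to\{0,1\}$, the bit $h_\chi(\omega)\oplus h_{\chi\oplus\phi}(\omega)$ differs from $\phi(Z(\omega))$ with probability at most $2\alpha(\omega)$. The majority of three independent such bits is wrong with probability at most $12\alpha(\omega)^2$. Let $g$ be this majority on $S$ and the constant $\phi(\sigma_0)$ elsewhere. For some choice of the three functions $\chi$, we have $d(g,\phi(Y'))\le12\,\E[1_S\alpha^2]\le e/2$. Since $g$ is a Boolean function of $6r+6$ members of $\M$, (\ref{e:const}) gives (\ref{e:step}).
\end{proof}

\begin{definition}[Register]
A \emph{register} is a map $Y$ from $\Omega$ to a finite set with $e(Y)\le K\epsilon$.
\end{definition}

Constants and members of $\M$ are registers, and so is every function of a single register.

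\begin{lemma}[Selection]\label{l:select}
Let $b=(b_1,\dots,b_\ell)$, where each $b_i$ is a Boolean register. Let $Y_v:\Omega\to\Sigma$ be a register for each $v\in\{0,1\}^\ell$. Then $W(\omega):=Y_{b(\omega)}(\omega)$ is within $O_\ell(\epsilon)$ of a register with values in $\Sigma$.
\end{lemma}

\begin{proof}
Each $\phi(W)$ is a Boolean function of the $\ell+2^\ell$ Boolean registers $b_i$ and $\phi(Y_v)$. By (\ref{e:const}), $e(W)=O_\ell(\epsilon)$. Apply Lemma \ref{l:repair}.
\end{proof}

The main step is the following lemma. Its constant does not depend on the number of values the registers take.

\begin{lemma}[Merging]\label{l:merge}
If $Y$ and $Z$ are registers, then the map $(Y,Z)$ is within $O(\epsilon)$ of a register.
\end{lemma}

We first deduce Theorem \ref{t:stab} from it.

\subsection{A register that determines all others}

\begin{proof}[Proof of Theorem \ref{t:stab}]
By two applications of Lemma \ref{l:merge}, there is $\eta=O(\epsilon)$ such that every triple of registers is within $\eta$ of a register.

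For a map $W$ on $\Omega$, let $p_W(\omega):=\nu(W=W(\omega))$ be the measure of the cell of $\omega$. Define
\[P(W,Z):=\E_\omega\left[\frac{p_Z(\omega)}{p_W(\omega)+p_Z(\omega)}\right].\]
This payoff rewards $W$ for having smaller cells than $Z$. It satisfies
\begin{equation}\label{e:lip}
|P(W,Z)-P(W',Z)|\le3\,d(W,W').
\end{equation}
Indeed, put $a_\sigma=\nu(W=\sigma)$ and $a'_\sigma=\nu(W'=\sigma)$. The set $\{W=W'=\sigma\}$ has measure at most $a_\sigma$, and on it the two integrands differ by at most $|a_\sigma-a'_\sigma|/a_\sigma$. These sets contribute at most $\sum_\sigma|a_\sigma-a'_\sigma|\le2d(W,W')$. The rest of $\Omega$ contributes at most $d(W,W')$.

Up to renaming of values there are finitely many registers, and $P(W,Z)+P(Z,W)=1$. So the game with payoff $P$ on registers has value $1/2$. There is thus a distribution $\mu$ on registers with $\E_{Z\sim\mu}P(W,Z)\le1/2$ for every register $W$.

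Let $X$ be any register, and draw $Y_1,Y_2,Y_3$ independently from $\mu$. For $\{i,j,k\}=\{1,2,3\}$ put $W_i:=(X,Y_j,Y_k)$. Then $W_i$ is independent of $Y_i$ and within $\eta$ of a register. By (\ref{e:lip}),
\begin{equation}\label{e:game}
\E\sum_{i=1}^3P(W_i,Y_i)\le\frac32+9\eta.
\end{equation}

Consider the following guess for $X(\omega)$. Pick an index $i$ minimizing $p_{Y_i}(\omega)$, and output a most likely value of $X$ on the cell $\{Y_i=Y_i(\omega)\}$. With ties broken in a fixed way, the guess is a function of $(Y_1,Y_2,Y_3)(\omega)$.

Fix $\omega$, write $p_i=p_{Y_i}(\omega)$, and relabel so that the chosen index is $1$ and $p_1\le p_2\le p_3$. Since $p_{W_1}\le p_2$ and $p_{W_2}\le p_1$, the integrands for $i=1,2$ in (\ref{e:game}) add up to at least
\[\frac{p_1}{p_2+p_1}+\frac{p_2}{p_1+p_2}=1.\]
Since $p_{W_3}\le p_{(X,Y_1)}\le p_1\le p_3$, the third integrand is at least $1/2$. If the guess is wrong, then $p_{(X,Y_1)}\le p_1/2$, and the third integrand is at least $2/3$. By (\ref{e:game}), the guess is wrong on a set of expected measure at most $54\eta$.

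Write $d(X\mid Y):=\min_\phi d(X,\phi(Y))$, where $\phi$ ranges over all maps. Composing maps gives $d(X\mid Z)\le d(X\mid Y)+d(Y\mid Z)$. Let $\bm U$ be a register within $\eta$ of $(Y_1,Y_2,Y_3)$, chosen without reference to $X$. We have shown that
\[\E\,d(X\mid\bm U)\le55\eta\qquad\text{for every register }X.\]
Apply this to the values of an independent copy $\bm U'$ of $\bm U$. By averaging, some fixed register $U$ satisfies $\E\,d(\bm U'\mid U)\le55\eta$. Then every register $X$ satisfies
\[d(X\mid U)\le\E\big[d(X\mid\bm U')+d(\bm U'\mid U)\big]\le110\eta.\]

Let $\A$ be the algebra of all Boolean functions of $U$. Members of $\M$ are registers, so each is within $110\eta$ of $\A$. As $U$ is a register, each member of $\A$ is within $K\epsilon$ of $\M$.
\end{proof}

\subsection{Merging}

For an integer $L\ge1$ let $\clip(s):=\min\{L,\max\{0,s\}\}$. We write $\|\pi-\pi'\|$ for total variation distance.

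We need a rule that advances a clock with $L+1$ positions while reading only a constant number of bits. In the lemma below, $q$ players hold clock readings and each sends $\ell$ bits to a referee. The referee either resets the clock or tells one player to adjust its reading slightly.

\begin{lemma}[Clock]\label{l:clock}
There are absolute constants $q,\ell,C_1$ such that for every $L\ge1$ there is a random pair of maps
\[H:\{0,\dots,L\}\to\{0,1\}^\ell,\qquad G:(\{0,1\}^\ell)^q\to\{\mathrm{reset}\}\cup\big([q]\times\{-2,\dots,3\}\big)\]
with the following property. Let $\pi$ be any distribution on $\{0,\dots,L\}$. Draw $t_1,\dots,t_q$ from $\pi$, independently of each other and of $(H,G)$. Output $0$ if $G(H(t_1),\dots,H(t_q))$ is $\mathrm{reset}$, and output $\clip(t_i+a)$ if it is $(i,a)$. Then the law $\Phi(\pi)$ of the output satisfies
\[1-\pi(L)\le C_1\|\Phi(\pi)-\pi\|.\]
\end{lemma}

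\begin{proof}[Proof of Lemma \ref{l:merge}]
Let $Y$ take values in $\Sigma$, and encode the values of $Z$ as strings in $\{0,1\}^L$. An \emph{agent} is a pair of registers
\[A:\Omega\to\Sigma\times\{0,1\}^{\le L},\qquad B:\Omega\to\{0,1\}^L\times\{0,\dots,L\}.\]
The pair $(A,B)$ is not required to be a register. If $A(\omega)=(y,w)$ and $B(\omega)=(z,t)$, we call $t$ the \emph{clock} of the agent at $\omega$. The agent is \emph{valid} at $\omega$ if
\[y=Y(\omega),\qquad z=Z(\omega),\qquad w=z_1\dots z_t.\]
The \emph{initial agent} $((Y,\text{empty string}),(Z,0))$ is valid everywhere. There are finitely many agents. We look for one that is valid with clock $L$ outside a set of measure $O(\epsilon)$. Its register $A$ then equals $(Y,Z)$ outside that set.
\smallskip

\noindent{\bf One step.} Take $(H,G)$ from Lemma \ref{l:clock}. Independently, take a uniformly random function $J$ from $\Sigma\cup\{0,1\}^{\le L}$ to strings of length $\lceil\log 2q\rceil$. An agent \emph{passes} at $\omega$ if
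\[J(y)=J(Y(\omega)),\qquad J(z)=J(Z(\omega)),\qquad J(w)=J(z_1\dots z_t).\]
A valid agent always passes. An invalid one passes with probability at most $1/(2q)$.

Given $q$ agents, the \emph{parents}, define their \emph{ideal child} at each $\omega$ as follows. Apply the maps $H$ and $G$ to the parents' clocks at $\omega$.
\begin{itemize}
\item[1.] If some parent does not pass, or $G$ says reset, take the value of the initial agent.
\item[2.] Otherwise $G$ says $(i,a)$. Let $(y,w),(z,t)$ be the value of parent $i$. Take the value $(y,w'),(z,\clip(t+a))$, where $w'$ is the prefix of length $\clip(|w|+a)$ of $wz_{t+1}z_{t+2}z_{t+3}$. Bits of $z$ beyond position $L$ count as $0$.
\end{itemize}
If all parents are valid at $\omega$, so is the ideal child, and its clock is the output of the rule in Lemma \ref{l:clock}.

Fix the parents $(A_i,B_i)$ and the maps $H,G,J$. Consider all the hash values above, the messages $H(t)$, and the three bits $z_{t+1},z_{t+2},z_{t+3}$ of each parent. These are $O(1)$ bits, and each is a function of just one of the registers $Y,Z,A_i,B_i$. Once their values are fixed, the first component of the ideal child is a function of $Y$ or of a single $A_i$. The second is a function of $Z$ or of a single $B_i$. By Lemma \ref{l:select}, applied to each component, the ideal child is within $O(\epsilon)$ of an agent. For each choice of the parents and of $H,G,J$, fix one such agent and call it the \emph{child}.
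\smallskip

\noindent{\bf A fixed point.} For a distribution $\mu$ on agents, draw $q$ independent parents from $\mu$ and form their child with random $H,G,J$. The law of the child is a polynomial function of $\mu$. By Brouwer's theorem there is a $\mu$ for which this law is $\mu$ itself. Fix such a $\mu$.

Let $\zeta(\omega)$ be the probability that the child differs from the ideal child at $\omega$. Then $\E_\omega\zeta=O(\epsilon)$. Let $\iota(\omega)$ be the probability that an agent drawn from $\mu$ is invalid at $\omega$, and let $\pi_\omega$ be the law of its clock there.

The ideal child is invalid only if some invalid parent passes. Since the child has law $\mu$,
\[\iota(\omega)\le q\cdot\frac{\iota(\omega)}{2q}+\zeta(\omega),\qquad\text{so}\qquad\iota(\omega)\le2\zeta(\omega).\]
The parents' clocks are independent with law $\pi_\omega$, and the child's clock also has law $\pi_\omega$. It equals the output of the clock rule unless a parent is invalid or the child differs from the ideal child. Hence
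\[\|\Phi(\pi_\omega)-\pi_\omega\|\le q\iota(\omega)+\zeta(\omega)\le(2q+1)\zeta(\omega).\]
By Lemma \ref{l:clock}, $1-\pi_\omega(L)=O(\zeta(\omega))$. So an agent drawn from $\mu$ is valid with clock $L$ at $\omega$, except with probability $O(\zeta(\omega))$. Averaging over $\omega$ gives the agent we want.
\end{proof}

\subsection{The clock}

\begin{proof}[Proof of Lemma \ref{l:clock}]
We define a map $\Psi$ on distributions and then implement it by sampling. Put $\theta:=1/100$.

For real $s$, let $\psi(s)$ be the distribution with mean $\clip(s)$ supported on the floor and ceiling of $\clip(s)$. Then $\|\psi(s)-\psi(s')\|\le|s-s'|$. An \emph{edge} is a set $\{t,t+1\}\subseteq\{0,\dots,L\}$. Let $u(\pi)$ be the mass of $\pi$ outside a heaviest edge. When $u(\pi)\le1/10$, define
\[w_\pi(t):=\max\{\pi(t)-1/10,\,0\},\qquad s(\pi):=\frac{\sum_t t\,w_\pi(t)}{\sum_t w_\pi(t)}.\]
If an edge $\{t,t+1\}$ has mass at least $9/10$, then $w_\pi$ is supported on it and has total weight at least $7/10$, and $s(\pi)\in[t,t+1]$.

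Define continuous functions $\beta$ and $\lambda$ of $u$ by the table below, interpolating linearly between its columns.
\[
\begin{array}{c|ccc}
 & u\le\theta & u=2\theta & u\ge3\theta\\ \hline
\beta & 2 & -2 & -2\\
\lambda & 0 & 0 & 1
\end{array}
\]
With $\beta,\lambda$ evaluated at $u(\pi)$, set
\[\Psi(\pi):=\lambda\,\psi(0)+(1-\lambda)\,\psi(s(\pi)+\beta).\]
The second term is omitted when $\lambda=1$. Thus the clock advances if $\pi$ is concentrated on an edge, retreats if it is somewhat less concentrated, and resets if it is spread out.

\begin{claim}\label{c:gap}
If $\|\Psi(\pi)-\pi\|\le\theta$, then $\Psi(\pi)=\psi(L)$.
\end{claim}

Let $\{t,t+1\}$ be a heaviest edge. We first show that $\Psi(\pi)$ is supported on an edge. This is clear if $\lambda\in\{0,1\}$. Otherwise $u(\pi)<3\theta$ and $\beta=-2$. If $t\ge1$, then $\Psi(\pi)$ is supported on $\{0,\dots,t-1\}$, so its distance from $\pi$ exceeds $1-3\theta$, which is impossible. Hence $t=0$ and $\Psi(\pi)=\psi(0)$.

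It follows that $u(\pi)\le\theta$, and therefore $\Psi(\pi)=\psi(s(\pi)+2)$. If $t+2\le L$, this distribution gives no mass to $\{t,t+1\}$, which is again impossible. So $t=L-1$, and the claim follows.

\begin{claim}\label{c:lip}
$\|\Psi(\pi)-\Psi(\pi')\|=O(\tau)$, where $\tau:=\max_t|\pi(t)-\pi'(t)|$.
\end{claim}

We may assume $\tau\le\theta$. Clearly $|u(\pi)-u(\pi')|\le2\tau$, so $\beta$ and $\lambda$ change by $O(\tau)$. If both values of $u$ are at least $3\theta$, both images are $\psi(0)$. Otherwise one edge has mass at least $1-5\theta$ under both distributions. Then $w_\pi$ and $w_{\pi'}$ are supported on this edge, have total weight at least $7/10$, and differ by at most $\tau$ at each of its two points. So $|s(\pi)-s(\pi')|=O(\tau)$, and the claim follows.
\medskip

\noindent{\bf Implementation.} Let $\hat\pi$ be the empirical distribution of $t_1,\dots,t_q$. Suppose the referee knows, for all $i,j$, whether $t_j=t_i$ and whether $t_j=t_i+1$. This determines $u(\hat\pi)$. If $u(\hat\pi)<3\theta$, it also determines an index $i$ such that $t_i$ is the least point in the support of $w_{\hat\pi}$, and the number $s(\hat\pi)-t_i\in[0,1]$. The referee resets with probability $\lambda$. Otherwise it outputs $(i,a)$, where $a$ is the floor or ceiling of $s(\hat\pi)-t_i+\beta\in[-2,3]$, chosen at random with that mean. The resulting output has law $\Psi(\hat\pi)$.

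To supply this information, choose a random $R:\{0,\dots,L+1\}\to\{0,1\}^k$ and put
\[H(t):=(t\bmod2,\;R(t),\;R(t+1)).\]
The referee believes $t_j=t_i$ if the parities agree and $R(t_j)=R(t_i)$. It believes $t_j=t_i+1$ if the parities differ and $R(t_j)=R(t_i+1)$. It acts on these beliefs, and resets if no sample is consistent with them. Fixing its coins for every tuple of messages defines the random map $G$.

For any fixed $t_1,\dots,t_q$, some belief is wrong with probability at most $q^22^{-k}$. No belief is wrong if all $t_i$ are equal. Moreover,
\[\E\max_t|\hat\pi(t)-\pi(t)|\le\Big(\sum_t\pi(t)/q\Big)^{1/2}=q^{-1/2}.\]
By Claim \ref{c:lip}, $\|\Phi(\pi)-\Psi(\pi)\|\le O(q^{-1/2})+q^22^{-k}$. Choose the constant $q\ge16/\theta^2$, and then the constant $k$, so that this bound is at most $\theta/4$ and $q^32^{-k}\le1/4$.
\medskip

\noindent{\bf The inequality.} Write $v:=1-\pi(L)$ and $D:=\|\Phi(\pi)-\pi\|$. If $D>\theta/4$, then $v\le4D/\theta$. Otherwise $\|\Psi(\pi)-\pi\|\le\theta/2$, and Claim \ref{c:gap} gives $v\le\theta/2$. By Chebyshev's inequality,
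\[\Pr[1-\hat\pi(L)>\theta]\le\frac{v/q}{(\theta/2)^2}\le\frac v4.\]
A wrong belief requires some $t_i\ne L$, so it has probability at most $qv\cdot q^22^{-k}\le v/4$. If neither event occurs, then $u(\hat\pi)\le\theta$ and $s(\hat\pi)=L$, so the output is $L$. Therefore $\Phi(\pi)(L)\ge1-v/2$ and $D\ge v/2$. The lemma holds with $C_1=4/\theta$.
\end{proof}

\section{Negations at the bottom}\label{s:quad}

\begin{proof}[Proof of Theorem \ref{t:quad}]
Choose $U\subseteq\{0,1\}^n$ with $|U|\le2^{n/4}$ such that every circuit of size at most $2^{n/5}$ that accepts at least a quarter of all inputs accepts a point of $U$. There are $2^{O(n2^{n/5})}$ such circuits, so $\lfloor2^{n/4}\rfloor$ random points work for large $n$. Let $f$ be $0$ on $U$ and $1$ elsewhere. Put
\[m:=\Big\lfloor\frac{n}{60\log n}\Big\rfloor,\qquad t:=\Big\lfloor\frac{nm}{12}\Big\rfloor,\qquad\lambda_j:=n^{-10j}.\]
We construct a De Morgan model with $\rho^{\pm}(f,\M)>t$. This suffices for large $n$. Below, $\Pr[D]$ is the fraction of $\{0,1\}^n$ accepted by $D$.
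\smallskip

\noindent{\bf Scales.} For each $A\subseteq U$ we define circuits $0=C_{A,0}\subseteq C_{A,1}\subseteq\dots\subseteq C_{A,m+1}$. Let $C_{A,j}$ maximize $\Pr[D]-\lambda_j|D|$ among circuits $D$ with $D\supseteq C_{A,j-1}$ and $D\cap U\subseteq A$.

The previous circuit is a candidate, so by induction the maximum is nonnegative. Hence $|C_{A,j}|\le1/\lambda_j\le2^{n/5}$. In particular $\Pr[C_{\emptyset,m+1}]<1/4$, by the choice of $U$. Comparing $C_{A,j}$ with $C_{A,j}\vee D$ shows that
\begin{equation}\label{e:opt}
D\cap U\subseteq A\quad\Rightarrow\quad\Pr[D\setminus C_{A,j}]\le\lambda_j(|D|+1).
\end{equation}

\noindent{\bf The model.} For each $x\notin U$ choose a scale $j(x)\in[m]$ and bits $r_A(x)$, $A\subseteq U$, all uniformly and independently. Define
\[\overline{A}(x):=\begin{cases}1[x\in A]&\text{if }x\in U,\\ C_{A,j(x)}(x)\vee\big(r_A(x)\wedge C_{A,j(x)+1}(x)\big)&\text{if }x\notin U.\end{cases}\]
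Let $\M$ consist of the functions $\overline{A}$, the literals and the constants. Set
\[g\oc h:=\overline{(g\circ h)\cap U}\qquad\text{for }\circ\in\{\wedge,\vee\}.\]
This is a De Morgan model, and no error set meets $U$.

A \emph{name} is a subset of $U$, a literal or a constant. The name $A$ denotes $\overline{A}$, and the others denote themselves. Every tuple of $\M$ is described by a triple $(\circ,a,b)$ with names $a,b$. Its result is $\overline{A}$ for a set $A=A(\circ,a,b)$ that does not depend on the random choices.

\begin{claim}\label{c:witness}
With positive probability, for every list of $t$ triples there is an $x\notin U$ with $C_{\emptyset,m+1}(x)=0$ that lies in none of the corresponding sets $\delta^+$.
\end{claim}

The claim implies the theorem. Suppose that $g\in\M$ and $t$ tuples witness $\rho^{\pm}(f,\M)\le t$. Since error sets avoid $U$, the function $g$ vanishes on $U$. Every literal accepts a point of $U$, so $g$ is $0$ or $\overline{\emptyset}$. In both cases $g\subseteq C_{\emptyset,m+1}$. The input $x$ from the claim then lies in $f\setminus g$ and is not covered, a contradiction.
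\medskip

It remains to prove Claim \ref{c:witness}. Fix a list of $t\le n^2$ triples. Let $\mathcal N$ consist of the at most $3t$ subsets of $U$ that occur as their arguments or results. For $j\in[m]$ and each input $x$, let $(D_{A,j}(x))_{A\in\mathcal N}$ be the least Boolean vector satisfying
\begin{equation}\label{e:closure}
D_{A,j}(x)\ge C_{A,j}(x)\qquad\text{and}\qquad D_{A(\circ,a,b),j}(x)\ge D_{a,j}(x)\circ D_{b,j}(x)
\end{equation}
for all $A\in\mathcal N$ and all triples in the list. Here $D_{a,j}:=a$ if $a$ is a literal or a constant.

This vector is computed by starting from the values $C_{A,j}(x)$ and applying all $t$ rules in each of $3t$ rounds. So $D_{A,j}$ has a circuit of size at most $3t/\lambda_j+6t^2+n$. For $x\in U$, the vector $(1[x\in A])_{A\in\mathcal N}$ satisfies (\ref{e:closure}), so $D_{A,j}\cap U\subseteq A$. By (\ref{e:opt}),
\[\Pr[D_{A,j}\setminus C_{A,j+1}]=O(n^{-8}).\]

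Call $x$ \emph{good} if $x\notin U$, $C_{\emptyset,m+1}(x)=0$, and
\[C_{A,j}(x)\le D_{A,j}(x)\le C_{A,j+1}(x)\qquad\text{for all }A\in\mathcal N,\ j\in[m].\]
There are at most $3n^3$ pairs $(A,j)$, so at least half of all inputs are good. Goodness does not depend on the random choices.

Let $x$ be good. Each $A$ satisfies $C_{A,j}(x)<C_{A,j+1}(x)$ for at most one $j$. Hence for some $j\in[m]$ at most $3t/m\le n/4$ sets $A\in\mathcal N$ satisfy this inequality. With probability at least $2^{-n/4}/n$, we have $j(x)=j$ and $r_A(x)=D_{A,j}(x)$ for all these sets. In that event $\overline{A}(x)=D_{A,j}(x)$ for every $A\in\mathcal N$. By (\ref{e:closure}), $x$ then lies in none of the sets $\delta^+$.

These events are independent for different $x$. So the list has no suitable $x$ with probability at most $\exp(-2^{3n/4}/(2n))$. The number of lists is at most
\[\big(2(2^{|U|}+2n+2)^2\big)^t=2^{O(n^22^{n/4})},\]
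and a union bound proves the claim.
\end{proof}

\end{document}
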